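\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb C}{\mathrm P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nod}{\mathrm{Nod}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PmH}{P_{\mathrm{mH}}}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\title{Koszul relations and cohomology of the moduli space\\ of nodal plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berdnikov and Gorinov used a generalised conical resolution to find the rational
cohomology rings of the space of nodal plane quartics, of the space of their
equations and of their moduli space. We give a short proof of this theorem. We
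work equivariantly, and a count of Koszul relations replaces the calculation of
differentials. We also prove the companion theorems on nodal cubic curves and
cubic surfaces, with a correction to each statement.
\end{abstract}

\section*{Introduction}

Call a singular point of a projective hypersurface {\it bad} if the quadratic part
of a local equation at this point is degenerate, and call the hypersurface
{\it nodal} if it has no bad points. The known results on spaces of such
hypersurfaces are of three kinds.

\begin{enumerate}
\item (Cohomology) A.~Berdnikov and A.~Gorinov~\cite{BG} treat plane cubics, plane
quartics and cubic surfaces. Their principal case is that of quartics, for which
they extend V.~Vassiliev's method of conical resolutions. Conical resolutions also
underlie the recent work of M.~Dolgikh and A.~Gorinov on GIT-stable
quartics~\cite{D,DG}.
\item (Divisibility) N.~Konovalov~\cite{Ko} shows that in degree $d>2$ and for
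$n>1$, plane cubics excepted, the rational cohomology of the space of equations
surjects onto that of $\SL_{n+1}(\C)$ under an orbit map. This is an ingredient of
the proof for quartics in~\cite{BG}.
\item (Chow rings) A.~Cela, A.~Urundolil Kumaran and X.~Yan~\cite{CKY} find the
rational Chow ring of the stack of nodal plane curves of any degree; an appendix by
A.~Aumonier relates this to~\cite{BG}. K.~Ascher and D.~Lee~\cite{AL} find the Chow
and cohomology rings of the stack of semistable quartics.
\end{enumerate}

The Chow ring does not determine the cohomology: for smooth quartics it is $\Q$,
yet the moduli space has a cohomology class of degree 6, see~\cite{Lo}. The
difficulty for nodal quartics is to show that no such classes appear. In~\cite{BG}
this takes a resolution of the discriminant built from eleven configuration spaces,
a construction of mixed Hodge structures on its spectral sequence, and a
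calculation of the differentials.

The purpose of this paper is to give a short proof. It rests on two observations.
First, the moduli space has dimension 6, so in equivariant cohomology one may
discard subvarieties of codimension at least 7, among them the variety of
non-reduced quartics. Second, the homology of the discriminant is a relative
cohomology ring, so the Koszul relations hold in it. These turn out to be exactly
as numerous as the classes contributed by quartics with more than one bad point,
and this determines the ranks of all maps involved. The calculations that remain
are one product of four linear forms and two normal forms.

\medskip

We now fix notation and state the results. Let $\Pi_{d,n}$ be the space of complex
forms of degree $d$ in $n+1$ variables, and let $U_{d,n}\subset\Pi_{d,n}$ consist
of the equations of nodal hypersurfaces. We have the projections
$$U_{d,n}\xrightarrow{\ p\ }\Nod_{d,n}=U_{d,n}/\C^*\xrightarrow{\ q\ }\M_{d,n},$$
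where $\M_{d,n}$ is the categorical quotient by $\PGL_{n+1}(\C)$. All coefficients
are rational. In the mixed Hodge polynomial $\PmH(X)$, a monomial $t^kw^m$ records
a copy of $\Q(-m)$ in $H^k(X)$. We write $O$ for an orbit map of $\GL_{n+1}(\C)$
and $\xi_1,\xi_3,\ldots,\xi_{2n+1}$ for the standard generators of the exterior
algebra $H^*(\GL_{n+1}(\C))$. The theorems are numbered as in~\cite{BG}; the main
one is theorem~\ref{quartics}.

\begin{theorem}\label{cubics}
We have
\begin{align*}
\PmH(U_{3,2})&=1+t^3w^2+t^5w^3+t^6w^4+t^7w^4+t^8w^5+t^{10}w^6+t^{11}w^7,\\
\PmH(\Nod_{3,2})&=1+t^2w+t^5w^3+t^7w^4+t^{10}w^6.
\end{align*}
In both rings all products of classes of positive degree vanish. The map $p^*$ is
bijective in degrees $0,5,7,10$ and zero otherwise. The map $q^*$ from the
cohomology of $\M_{3,2}\cong\CP^1$ is injective. For both spaces $O^*$ vanishes in
positive degrees.
\end{theorem}

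\begin{theorem}\label{quartics}
The quotient $\M_{4,2}$ exists and is geometric. There are ring isomorphisms
\begin{align*}
H^*(\M_{4,2})&\cong\Q[a]/a^4,\\
H^*(\Nod_{4,2})&\cong\Lambda[\zeta_5,\zeta_7]\otimes\Q[q^*a]/(q^*a)^2,\\
H^*(U_{4,2})&\cong\Lambda[\zeta_3,p^*\zeta_5,p^*\zeta_7].
\end{align*}
Here $a$ is a Tate class of degree $2$ and weight $2$, and $\zeta_i$ is a Tate
class of degree $i$ and weight $i+1$. So the three mixed Hodge polynomials are
\begin{gather*}
1+t^2w+t^4w^2+t^6w^3,\qquad (1+t^2w)(1+t^5w^3)(1+t^7w^4),\\
(1+t^3w^2)(1+t^5w^3)(1+t^7w^4).
\end{gather*}
Moreover, $O^*\zeta_3=\xi_3$, $O^*\zeta_5=\xi_5$ and $O^*\zeta_7=0$.
\end{theorem}

\begin{theorem}\label{surfaces}
The quotient $\M_{3,3}$ exists, is geometric, and is isomorphic to
$\CP(1,2,3,4,5)\setminus\{(8:1:0:0:0)\}$. There are ring isomorphisms
\begin{align*}
H^*(\M_{3,3})&\cong\Q[a]/a^4,\\
H^*(\Nod_{3,3})&\cong\Lambda[\zeta_5,\zeta_7,b]\otimes\Q[q^*a]/(q^*a)^2,\\
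H^*(U_{3,3})&\cong\Lambda[\zeta_3,p^*\zeta_5,p^*\zeta_7,p^*b].
\end{align*}
The classes $a,\zeta_i$ have the same degrees and Hodge types as in
theorem~\ref{quartics}, and $b$ is a Tate class of degree $7$ and weight $8$.
Moreover, $O^*\zeta_i=\xi_i$ for $i=3,5,7$ and $O^*b=0$.
\end{theorem}

{\bf Remark.} Theorem~\ref{quartics} is the whole of \cite[Theorem 2]{BG}. The
other two statements correct those of~\cite{BG}. There the terms $t^6w^4+t^7w^4$
are absent from theorem~\ref{cubics}, two of the products are said to be non-zero,
and the point removed in theorem~\ref{surfaces} is given as $(0:0:0:0:1)$. We
account for the differences at the ends of sections~\ref{sec_cubics}
and~\ref{sec_surfaces}.

\smallskip

{\bf Remark.} No result of the papers in the list above is assumed, but several
ideas are borrowed. The incidence variety of section~\ref{sec_one} and the ideal it
defines are those of~\cite{CKY}; relations are obtained in a similar way
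in~\cite{DG}. Lemma~\ref{multiple} is a case of the multiple point resolution of
V.~Goryunov and D.~Mond~\cite{GM}, the sheaf analogue of Vassiliev's resolution for
finite singular sets. The equivariant stratification in section~\ref{sec_cubics}
follows F.~Kirwan~\cite{Ki}. The second half of the proof of
proposition~\ref{formal}, and the use of the invariants of cubic surfaces,
follow~\cite{BG}.

\medskip

Section~\ref{sec_prelim} collects the tools, and reduces theorems~\ref{quartics}
and~\ref{surfaces} to their assertions about moduli spaces.
Sections~\ref{sec_cubics}, \ref{sec_quartics} and~\ref{sec_surfaces} prove the
three theorems and are independent of one another. Throughout, $(d,n)$ is one of
$(3,2)$, $(4,2)$, $(3,3)$, and we use the following notation.

\begin{center}
\begin{tabular}{|c|l|}
\hline
$V$, $U$, $N$ & $\Pi_{d,n}$, $U_{d,n}$ and the discriminant $V\setminus U$\\ \hline
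$G$, $T$ & $\GL_{n+1}(\C)$ and its diagonal torus\\ \hline
$c_i$ & the Chern classes of the representation $\Pi_{1,n}$ of $G$\\ \hline
$R$ & $H^*(BG)=H^*_G(V)=\Q[c_1,\ldots,c_{n+1}]$, with $\deg c_i=2i$\\ \hline
$h$ & the hyperplane class in $H^2(\Nod_{d,n})$\\ \hline
$A^-$ & the sign-isotypic part of a representation $A$ of $S_j$\\ \hline
\end{tabular}
\end{center}

\section{Preliminaries on equivariant cohomology and nodal hypersurfaces}
\label{sec_prelim}

\subsection{Borel--Moore homology}

Let $Y$ be a $G$-variety. Set $Y_G=(Y\times E)/G$, where $E$ is the space of
$(n+1)$-frames in $\C^m$. For $m$ large compared with $k$ we have
$H^k_G(Y)=H^k(Y_G)$, which gives this group a mixed Hodge structure. We grade
equivariant Borel--Moore homology by setting
$$\HH^k(Y)=\bar H_{2\dim V_G-k}(Y_G),\qquad m\gg k,$$
and we call $\dim V-\dim Y$ the {\it codimension} of $Y$, whether or not $Y$ lies
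in $V$. The graded $R$-module $\HH^*(Y)$ is covariant for proper $G$-maps. We will
use the following standard facts, see~\cite{Br,EG}.

\begin{itemize}
\item[(a)] A closed invariant subvariety $Z\subset Y$ gives an exact sequence
$$\cdots\to\HH^k(Z)\to\HH^k(Y)\to\HH^k(Y\setminus Z)\to\HH^{k+1}(Z)\to\cdots.$$
For $N\subset V$ this is the equivariant cohomology sequence of the pair $(V,U)$;
in particular $\HH^*(N)=H^*_G(V,U)$.
\item[(b)] If $Y$ has codimension $c$, then $\HH^k(Y)=0$ for $k<2c$, and
$\HH^{2c}(Y)$ is spanned by the fundamental classes of the components of maximal
dimension. Hence removing a closed invariant subvariety of codimension $\geq c$
does not change $\HH^k$ for $k\leq 2c-2$.
\item[(c)] If $Y$ is a rational homology manifold of pure codimension $c$, then
$\HH^k(Y)\cong H_G^{k-2c}(Y)$.
\item[(d)] If $Y\subset V$ is an open invariant set of equations of GIT-stable
hypersurfaces, then there is a geometric quotient $Y/G$
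\cite[Theorem 1.10]{MFK}, and the morphism $Y_G\to Y/G$ induces an isomorphism
$H^*(Y/G)\cong H^*_G(Y)$.
\end{itemize}

The cone $N$ has codimension 2. Indeed, a bad point at a prescribed place imposes
$n+2$ conditions, and some hypersurfaces, e.g.\ cones over smooth ones, have
exactly one bad point. It follows that
\begin{equation}\label{codim2}
H^1(U)=H^2(U)=0,\qquad H^2_G(U)=\Q c_1\neq0,\qquad h\neq0,\qquad h^2=0.
\end{equation}
For the last equality, note that the class of the projectivisation of $N$ is a
non-zero multiple of the square of the hyperplane class.

\subsection{Multiple points}

\begin{lemma}\label{multiple}
Let $\pi:D_1\to Y$ be a finite surjective $G$-map, and let $D_j$ be the variety of
ordered $j$-tuples of distinct points of $D_1$ with the same image. If
$D_4=\varnothing$ and $\HH^*(D_3)^-=0$, then there is an exact sequence
$$\cdots\to\HH^k(D_2)^-\to\HH^k(D_1)\xrightarrow{\pi_*}\HH^k(Y)\to
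\HH^{k+1}(D_2)^-\to\cdots.$$
\end{lemma}

{\bf Proof.} Let $\pi_j$ be the projection to $Y_G$ from the $j$-th fibre power of
$(D_1)_G$ over $Y_G$, and set $\mathcal F_j=(\pi_{j*}\Q)^-$. The \v Cech complex
$$0\to\Q\to\mathcal F_1\to\mathcal F_2\to\mathcal F_3\to0$$
is exact, since its stalk at a point is the augmented cochain complex of the
simplex spanned by the fibre of $\pi$. An alternating function vanishes on tuples
with a repeated entry, so $H^*_c(Y_G,\mathcal F_j)=H^*_c((D_j)_G)^-$. For $j=3$ and
large $m$ this is zero in the degrees that concern us. It remains to take compactly
supported cohomology and dualise.~$\clubsuit$

\subsection{The space of equations and the space of hypersurfaces}

\begin{Prop}\label{formal}
Suppose that $H^*_G(U)=\Q[c_1]/c_1^4$. Then
\begin{align*}
H^*(\Nod_{d,n})&=\Lambda[\zeta_5,\ldots,\zeta_{2n+1},b]\otimes\Q[h]/h^2,\\
H^*(U)&=\Lambda[\zeta_3,p^*\zeta_5,\ldots,p^*\zeta_{2n+1},p^*b],
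\end{align*}
where $\zeta_i$ is a Tate class of degree $i$ and weight $i+1$ with
$O^*\zeta_i=\xi_i$, and $b$ is a Tate class of degree $7$ and weight $8$ with
$O^*b=0$. The image of $c_1$ in $H^2(\Nod_{d,n})$ is a non-zero multiple of~$h$.
\end{Prop}

{\bf Proof.} Set $S=\SL_{n+1}(\C)$. The homotopy quotient of $U$ by $S$ is a
$\C^*$-bundle with Euler class $\pm c_1$ over the homotopy quotient by $G$. By the
Gysin sequence, the only non-zero group $H^k_S(U)$ with $k>0$ is
$H^7_S(U)=\Q(-4)$. Let $b'\in H^7(U)$ be the pullback of a generator.

The generators $\xi_3,\ldots,\xi_{2n+1}$ of $H^*(S)$ transgress to classes of even
degree in $H^*_S(U)$, that is, to zero. So they extend to classes
$\zeta_i'\in H^i(U)$, and the Leray--Hirsch theorem gives
$$H^*(U)=\Lambda[\zeta'_3,\ldots,\zeta'_{2n+1},b'].$$
Since $H^i(G)=H^i(S)$ for $i=3,5,7$, we have $O^*\zeta'_i=\xi_i$ and $O^*b'=0$. In
these degrees the kernel of $O^*$ is $\Q b'=\Q(-4)$, and $\xi_i$ is Tate of weight
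$i+1$ \cite[9.1]{De}. Hence $H^i(U)$ is pure Tate of weight $i+1$ for $i=3,5,7$.

Next consider the spectral sequence
$E_2=\Q[h]\otimes H^*(U)\Rightarrow H^*_{\C^*}(U)=H^*(\Nod_{d,n})$. As
$H^2(U)=H^4(U)=H^6(U)=0$, we have $d_2=0$, and $d_4$ vanishes on the generators of
degrees 5 and 7. By~(\ref{codim2}) the class $h^2$ does not survive, so
$d_4\zeta'_3$ is a non-zero multiple of it. Thus
$$E_5=\Q[h]/h^2\otimes\Lambda[\zeta'_5,\ldots,\zeta'_{2n+1},b'].$$
This page lies in columns 0 and 2, so it equals $E_\infty$. Set
$\zeta_3=\zeta'_3$, and lift the other generators to classes $\zeta_i$, $b$ on
$\Nod_{d,n}$. They have the stated Hodge types because $p^*$ is injective in
degree~5 and has kernel $\Q h\zeta_5=\Q(-4)$ in degree~7. Finally, $c_1$ restricts
non-trivially to the centre of $G$, which acts on $V$ by a non-trivial character.
This proves the last assertion.~$\clubsuit$

\section{Nodal cubic curves in $\CP^2$}\label{sec_cubics}

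Here $(d,n)=(3,2)$, and we prove theorem~\ref{cubics}.

\subsection{Equivariant cohomology}

Let $U_0$ be the orbit of $xyz$. It is closed in $U$.

\begin{lemma}\label{relative}
The graded group $H^*_G(U,U_0)$ is $\Q(-1)$, placed in degree $2$.
\end{lemma}

{\bf Proof.} Smooth cubics are stable and their quotient is the $j$-line, so by~(d)
their equivariant cohomology is $\Q$. The rest of $U$ consists of three orbits, of
codimensions 1, 2 and 3. An irreducible nodal cubic has finite stabiliser. The
stabiliser of $y(xz+y^2)$ has identity component $\C^*$, on which the transposition
of $x$ and $z$ acts by inversion. The stabiliser of $xyz$ is
$(T\cap\SL_3(\C))\rtimes S_3$, so that $H^*_G(U_0)=R/(c_1)$. None of the four
strata has equivariant cohomology in odd degrees. By (a) and (c), the Poincar\'e
series of $H^*_G(U)$ is therefore
$$1+t^2+\frac{t^4}{1-t^4}+\frac{t^6}{(1-t^4)(1-t^6)}
=t^2+\frac1{(1-t^4)(1-t^6)}.$$
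The last fraction is the Poincar\'e series of $R/(c_1)$. The restriction
$H^*_G(U)\to R/(c_1)$ is surjective, so its kernel is $H^*_G(U,U_0)$ and equals
$\Q c_1$.~$\clubsuit$

\subsection{The space of equations and the space of curves}

Set $X=\Nod_{3,2}$, $X_0=p(U_0)$ and $\bar G=\PGL_3(\C)$. Then
$H^*_{\bar G}(X,X_0)=H^*_G(U,U_0)$. By lemma~\ref{relative}, the Leray spectral
sequences of the maps from $(U,U_0)$ and $(X,X_0)$ to their homotopy quotients are
concentrated in column~2. So all products in $H^*(U,U_0)$ and $H^*(X,X_0)$ vanish,
and
\begin{equation}\label{shift}
\begin{aligned}
H^k(U,U_0)&\cong H^{k-2}(G)\otimes\Q(-1),\\
H^k(X,X_0)&\cong H^{k-2}(\bar G)\otimes\Q(-1).
\end{aligned}
\end{equation}
The action map $G\times(U,U_0)\to(U,U_0)$ is equivariant if $G$ acts on the first
factor of the source. By naturality of the spectral sequence, the first isomorphism
is the K\"unneth component $H^k(U,U_0)\to H^{k-2}(G)\otimes H^2(U,U_0)$ of the
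induced map, and likewise for the second. So~(\ref{shift}) respects mixed Hodge
structures and is compatible with $p^*$.

The space $X_0$ is the quotient of $\bar G$ by the normaliser of a maximal torus,
so it has the rational cohomology of a point, and $U_0$ has that of $\C^*$. Hence
$H^k(X)=H^k(X,X_0)$ for $k>0$ and $H^k(U)=H^k(U,U_0)$ for $k>2$. Together with
(\ref{codim2}) and (\ref{shift}) this gives the two polynomials, the products and
$p^*$. The orbit maps of $xyz$ factor through $U_0$ and $X_0$, so they are zero in
positive degrees. Lastly, $q:X\to\CP^1$ is given by two invariants of degree 12
\cite[Chapter 10]{Do1}, so it pulls the class of a point back to $12h\neq0$.
Theorem~\ref{cubics} is proved.~$\clubsuit$

\smallskip

{\bf Remark.} The spectral sequence of \cite[section 3.1]{BG} gives the same groups
once one step is amended. In the notation used there for column~3, the fibre of
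$\vartheta_{3,2}/\xi'$ is spanned by $\mathrm x_1^3$ and
$\mathrm x_1^2\mathrm x_2$. The Euler class is thus
$3\epsilon_1(\epsilon_1-\epsilon_0)$, which equals
$-3\epsilon_0(\epsilon_1-\epsilon_2)$ because $\epsilon_1^2=\epsilon_0\epsilon_2$
on the flag variety. This class is already in the image of $d^1$. So $d^2_{3,10}$
vanishes, and the two groups it connects survive to give $t^6w^4+t^7w^4$. The
non-zero products in~\cite{BG} were deduced from the absence of these groups.

\section{Nodal quartics in $\CP^2$}\label{sec_quartics}

Here $(d,n)=(4,2)$, so $\dim V=15$, and we prove theorem~\ref{quartics}. Set
$$\tilde N=\{(f,P)\in V\times\CP^2\mid P\mbox{ is a bad point of }f\}.$$
The projection $\pi:\tilde N\to N$ is proper and surjective.

\subsection{One bad point}\label{sec_one}

Set $F=\HH^*(\tilde N)$. Let $I$ and $K$ be the image and the kernel of the
composite
$$F\xrightarrow{\pi_*}\HH^*(N)\to\HH^*(V)=R.$$

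\begin{lemma}\label{ideal}
The $R$-module $F$ is free on generators $e_0,e_1,e_2$ of degrees $4,6,8$, and
$R/I=\Q[c_1]/c_1^4$.
\end{lemma}

{\bf Proof.} Let $\alpha,\beta,\gamma\in H^2(BT)$ be the weights of the linear forms
$x,y,z$. Restriction to the point $(1:0:0)$ identifies $H^*_G(\CP^2)$ with the
subring $R[\alpha]$ of $\Q[\alpha,\beta,\gamma]$. This subring is free over $R$ on
$1,\alpha,\alpha^2$, and $\alpha^3=c_1\alpha^2-c_2\alpha+c_3$.

The variety $\tilde N$ is a homogeneous bundle over $\CP^2$. Its fibre over
$(1:0:0)$ consists of the quartics
$$x^2f_1(y,z)^2+xf_3(y,z)+f_4(y,z),\qquad\deg f_i=i,$$
and is isomorphic to $(\C^2/\pm1)\times\C^9$. So $\tilde N$ is a rational homology
manifold of codimension~2, and scaling retracts it equivariantly onto $\CP^2$.
By~(c), $F$ is free on the classes $e_j=\alpha^j\frown[\tilde N]$, $j=0,1,2$.

The fibre is cut out in $V$ by the coefficients of $x^4$, $x^3y$, $x^3z$ and the
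discriminant of the coefficient of $x^2$. Hence the class of $\tilde N$ in
$H^*_G(V\times\CP^2)=R[\alpha]$ is
\begin{align*}
&4\alpha(3\alpha+\beta)(3\alpha+\gamma)(4\alpha+2\beta+2\gamma)
=8(6\alpha^3+3c_1\alpha^2+c_3)(\alpha+c_1)\\
&\qquad=8\big((18c_1^2-6c_2)\alpha^2+(7c_3-15c_1c_2)\alpha+16c_1c_3\big).
\end{align*}
The ideal $I$ consists of the integrals over $\CP^2$ of the multiples of this
class. The integration pairing on $R[\alpha]$ is unimodular over $R$, so $I$ is
generated by the three coefficients. Modulo $I$, the first two give $c_2=3c_1^2$
and $7c_3=45c_1^3$, and then the third gives $c_1^4=0$.~$\clubsuit$

\begin{lemma}\label{koszul}
We have $\pi_*(K)=0$ in $\HH^*(N)$. Moreover, $\dim K^{10}=1$, $\dim K^{12}=2$, and
$K^k=0$ for all other $k\leq13$.
\end{lemma}

{\bf Proof.} Let $r_j\in R$ be the image of $e_j$. Since $R$ is a polynomial ring in
three variables and $R/(r_0,r_1,r_2)$ is finite-dimensional, the sequence
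$r_0,r_1,r_2$ is regular. So $K$ is generated by the Koszul relations
$\kappa_{ij}=r_ie_j-r_je_i$. The degrees of $\kappa_{01},\kappa_{02},\kappa_{12}$
are $10,12,14$, so in degrees $\leq13$ the elements $\kappa_{01}$,
$c_1\kappa_{01}$, $\kappa_{02}$ form a basis of $K$.

Now recall that $\HH^*(N)=H^*_G(V,U)$. In a cup product of two relative classes
either factor may be replaced by its image in $H^*_G(V)=R$. All degrees being even,
we get
$$r_i\,\pi_*e_j=\pi_*e_i\smile\pi_*e_j=r_j\,\pi_*e_i,$$
that is, $\pi_*\kappa_{ij}=0$.~$\clubsuit$

\subsection{Several bad points}

Let $N^\circ\subset N$ be the open subset of square-free forms. Let $D_j$ be the
variety of tuples $(f,P_1,\ldots,P_j)$, where $f\in N^\circ$ and the $P_i$ are
distinct bad points of $f$. A reduced curve has finitely many singular points, so
$\pi:D_1\to N^\circ$ is finite. Set $Z=\tilde N\setminus D_1$.

\begin{lemma}\label{nonreduced}
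We have $\HH^k(N)=\HH^k(N^\circ)$ for $k\leq12$. Also, $\HH^{12}(Z)=\Q$ and
$\HH^k(Z)=0$ for all other $k\leq13$.
\end{lemma}

{\bf Proof.} A form in $N\setminus N^\circ$ is $g^2$ or $\ell^2g$, with $\ell$
linear and $g$ quadratic. These families have dimensions 6 and 8. So
$N\setminus N^\circ$ has codimension 7, and the first assertion follows from~(b).

Let $Z'$ be the variety of triples $(f,P,L)$ such that $L$ is a line, $P\in L$, and
$f$ is divisible by the square of an equation of $L$. It is a vector bundle of
rank~6 over the flag variety, so it is smooth of codimension~6. If $g$ has rank
$\geq2$, then the bad points of $\ell^2g$ are exactly the points of the line
$\ell=0$. So the proper map $Z'\to Z$ becomes a homeomorphism after we remove from
both sides the closed subsets where $f$ is a square. These have dimension $\leq7$,
i.e.\ codimension $\geq8$. By (b) and (c), for $k\leq14$ we have
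$\HH^k(Z)=\HH^k(Z')=H^{k-12}(BT)$.~$\clubsuit$

\begin{lemma}\label{two}
We have $\HH^k(D_2)^-=\Q$ for $k=10,12$, and $\HH^k(D_2)^-=0$ for all other
$k\leq13$.
\end{lemma}

{\bf Proof.} Let $(f,P_1,P_2)\in D_2$, and choose coordinates so that $P_1=(1:0:0)$
and $P_2=(0:0:1)$. As both points are singular,
$$f=\lambda x^2z^2+xyz(\mu x+\nu z)+y^2g$$
with $g$ quadratic. The quadratic parts of $f$ at the two points are
$\lambda z^2+\mu yz+g(1,0,0)y^2$ and $\lambda x^2+\nu xy+g(0,0,1)y^2$, and both are
degenerate. If $\lambda=0$, this forces $\mu=\nu=0$, and $y^2$ divides $f$. So
$\lambda\neq0$. Thus both tangent cones are double lines, and these lines form a
triangle with $P_1P_2$. Taking it as the coordinate triangle we get
\begin{equation}\label{normal}
f=\lambda x^2z^2+y^2(a_1xz+a_2xy+a_3yz+a_4y^2),\qquad\lambda\neq0.
\end{equation}
Let $W\cong\C^*\times\C^4$ be the space of all forms~(\ref{normal}). The triangle
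determines the coordinates up to $T$, so $D_2$ is an open subset of
$D'_2=G\times_TW$, which is smooth of codimension~4. By~(c),
$$\HH^{*+8}(D_2')=H^*_T(W)=\Q[\alpha,\beta,\gamma]/(2\alpha+2\gamma)
=\Q[\alpha,\beta].$$
Transposing $P_1$ and $P_2$ transposes $x$ and $z$, so it fixes $\beta$ and takes
$\alpha$ to $\gamma=-\alpha$. In degrees $\leq5$ the sign part of
$\Q[\alpha,\beta]$ has basis $\alpha,\alpha\beta$. This proves the assertion with
$D_2'$ in place of $D_2$.

Suppose that $f\in W$ is not square-free. Since $f(x,0,z)=\lambda x^2z^2$, a
repeated linear factor must vanish at $P_1$ or $P_2$. It then defines the tangent
line there, $z=0$ or $x=0$, and~(\ref{normal}) gives $f=\lambda x^2z^2$. If there is
no such factor, then $f$ is the square of a conic tangent to these lines at $P_1$
and $P_2$. In both cases $f=\lambda(xz+sy^2)^2$ for some $s\in\C$. So
$D'_2\setminus D_2$ is irreducible of codimension~7. Its fundamental class is
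$S_2$-invariant, whence $\HH^k(D_2'\setminus D_2)^-=0$ for $k\leq14$ by~(b). The
lemma now follows from~(a).~$\clubsuit$

\begin{lemma}\label{three}
We have $\HH^*(D_3)^-=0$ and $D_4=\varnothing$.
\end{lemma}

{\bf Proof.} Let $(f,P_1,P_2,P_3)\in D_3$. By~(\ref{normal}), the line through two
of the $P_i$ meets the curve nowhere else, so we may take the $P_i$ to be the
coordinate points. Then $f=Q(yz,zx,xy)$ for a quadratic form $Q$. The diagonal
entries of the matrix of $Q$ are non-zero, since $\lambda\neq0$ above, and its
principal $2\times2$ minors vanish, since the $P_i$ are bad. After rescaling
$x,y,z$ the diagonal entries are 1 and the others are $\pm1$. By changing the signs
of the variables we can make the latter all equal. They are not all $+1$, as $f$ is
not a square. So $f$ is the classical tricuspidal quartic
$$x^2y^2+y^2z^2+z^2x^2-2xyz(x+y+z).$$
Its stabiliser in $T$ is finite, so $D_3$ is a single $G$-orbit with finite
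stabiliser. By~(c), $\HH^*(D_3)$ is spanned by the fundamental class, which is
$S_3$-invariant.

The curve meets $xyz=0$ only at the $P_i$. Elsewhere the standard Cremona
transformation identifies it with an open part of the smooth conic $Q=0$. So there
is no fourth singular point.~$\clubsuit$

\subsection{The moduli space}

\begin{Prop}\label{moduli}
The geometric quotient $\M_{4,2}=U/G$ exists, and
$H^*(\M_{4,2})=H^*_G(U)=\Q[c_1]/c_1^4$.
\end{Prop}

{\bf Proof.} By (a) and lemmas~\ref{multiple} and~\ref{three} we have long exact
sequences
\begin{gather*}
\cdots\to\HH^k(Z)\xrightarrow{\iota_k}F^k\xrightarrow{\rho_k}\HH^k(D_1)\to
\HH^{k+1}(Z)\to\cdots,\\
\cdots\to\HH^k(D_2)^-\xrightarrow{\delta_k}\HH^k(D_1)\xrightarrow{\pi_k}
\HH^k(N^\circ)\to\HH^{k+1}(D_2)^-\to\cdots.
\end{gather*}
The composite $\pi_k\rho_k$ is $\pi_*:F^k\to\HH^k(N)$ followed by restriction to
$N^\circ$, so it vanishes on $K^k$ by lemma~\ref{koszul}. Therefore
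$$\dim K^k\leq\dim\ker(\pi_k\rho_k)\leq\rk\iota_k+\rk\delta_k
\leq\dim\HH^k(Z)+\dim\HH^k(D_2)^-.$$
For $k\leq13$ the two ends are equal, by lemmas~\ref{koszul}, \ref{nonreduced}
and~\ref{two}:
$$\begin{array}{c|c|c|c}
 & k=10 & k=12 & \mbox{other }k\leq13\\ \hline
\dim K^k & 1 & 2 & 0\\
\dim\HH^k(Z) & 0 & 1 & 0\\
\dim\HH^k(D_2)^- & 1 & 1 & 0
\end{array}$$
So $\iota_k$ and $\delta_k$ are injective for $k\leq13$, and hence $\rho_k$ and
$\pi_k$ are surjective for $k\leq12$. In these degrees $\HH^k(N)=\HH^k(N^\circ)$, so
the first map in
$$F^k/K^k\to\HH^k(N)\to R^k$$
is surjective. The composite is injective with image $I^k$ by definition. Thus
$\HH^k(N)\to R^k$ is injective with image $I^k$ for $k\leq12$. The sequence of the
pair $(V,U)$ now shows that the ring homomorphism $R/I\to H^*_G(U)$ is bijective in
degrees $\leq11$.

A plane quartic is stable if and only if its singularities are ordinary nodes and
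cusps \cite[Chapter 4, \S2]{MFK}. By~(d), the geometric quotient $\M_{4,2}$ exists
and has cohomology $H^*_G(U)$. It is irreducible of dimension~6. It is not compact,
being a proper open subset of the irreducible moduli space of stable quartics. So
$H^k_G(U)=0$ for $k\geq12$. By lemma~\ref{ideal}, $R/I=\Q[c_1]/c_1^4$ also vanishes
in these degrees.~$\clubsuit$

\smallskip

{\bf Proof of theorem~\ref{quartics}.} Take $a=c_1$, which is Tate of weight~2
because it is the Chern class of an algebraic line bundle on $U_G$. Apply
propositions~\ref{moduli} and~\ref{formal}, and write $\zeta_7$ for the
class~$b$.~$\clubsuit$

\section{Nodal cubics in $\CP^3$}\label{sec_surfaces}

Here $(d,n)=(3,3)$, and we prove theorem~\ref{surfaces}. We use the following
classical facts, see \cite[Chapter 4, \S2]{MFK} and \cite[section 9.4]{Do2}. A cubic
surface is stable if and only if it is nodal. Salmon's invariants identify the
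compact GIT quotient with $\CP(1,2,3,4,5)$. The complement of the stable part is a
single point, represented by $x_0x_1x_2+x_3^3$. A semistable surface
$\sum_{i=1}^5a_iy_i^3=\sum_{i=1}^5y_i=0$ has coordinates
\begin{equation}\label{salmon}
(\sigma_4^2-4\sigma_3\sigma_5:\sigma_1\sigma_5^3:\sigma_4\sigma_5^4:
\sigma_2\sigma_5^6:\sigma_5^8),
\end{equation}
where the $\sigma_j$ are the elementary symmetric functions of the $a_i$.

The weighted projective space is a compact rational homology manifold with the
rational cohomology ring of $\CP^4$, and removing a point kills only the top class.
So $H^*_G(U)=H^*(\M_{3,3})=\Q[a]/a^4$, and by~(\ref{codim2}) we may take $a=c_1$.
Proposition~\ref{formal} gives all cohomological assertions of
theorem~\ref{surfaces}.

To find the missing point, take $(a_1,\ldots,a_5)=(1,1,1,1,s)$ with
$s=\varepsilon^{-3}$, and put $y_5=\varepsilon x_3$. As $\varepsilon\to0$ the
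equation tends to $x_3^3-3(y_1+y_2)(y_2+y_3)(y_3+y_1)$, which represents that
point. The leading terms of the coordinates~(\ref{salmon}) are
$-8s^2,s^4,4s^5,4s^7,s^8$. Dividing the $j$-th coordinate by $(-s^2)^j$ and letting
$s\to\infty$ we get $(8:1:0:0:0)$.~$\clubsuit$

\smallskip

{\bf Remark.} This family is the one used in \cite[section 5.1]{BG}. The point
$(0:0:0:0:1)$ stated there is the limit one obtains if the weights are ignored. It
represents a surface with a single node, see~\cite{DvG}.

\end{document}
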